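\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Cylinder deformations from Dehn twists]{A short proof of the Cylinder Deformation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wright's theorem that shearing and stretching all the horizontal cylinders of a translation surface does not take it out of its $GL(2,\bR)$--orbit closure. At a horizontally periodic surface, Dehn twists give an explicit linear operator preserving the tangent space to the orbit closure. The cylinder shear is a limit of values of such operators.

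Like the original proof, ours quotes one theorem of Eskin--Mirzakhani--Mohammadi and one of Smillie--Weiss. It needs no analysis of rational relations among moduli, and no algebraic geometry.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\heading{Context.} Wright's Cylinder Deformation Theorem \cite{W} produces tangent vectors to an orbit closure from the cylinders on a single surface. It underlies his results on complete periodicity and on the field of definition, as well as Mirzakhani and Wright's description of the boundary of an orbit closure \cite{MW}. The purpose of this note is to simplify its proof.

\heading{Main result.} Set
$$u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad a_s=\begin{pmatrix}1&0\\0&e^s\end{pmatrix}.$$
If $\cC$ is a set of horizontal cylinders on a translation surface, the \emph{cylinder shear} $u_t^\cC$ and the \emph{cylinder stretch} $a_s^\cC$ apply these matrices to the cylinders of $\cC$ and leave their complement alone.

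\begin{thm}[Wright's Cylinder Deformation Theorem]\label{T:main}
If $\cC$ consists of all the horizontal cylinders of a translation surface $M$, then the $GL(2,\bR)$--orbit closure of $M$ contains $a_s^\cC(u_t^\cC(M))$ for every $s,t\in\bR$.
\end{thm}

Here is the idea. Suppose that $N$ is a horizontally periodic surface in the orbit closure, with real tangent space $V$. Let its cylinders have core curves $\alpha_j$, heights $h_j$ and circumferences $c_j$, and let $I_j$ be intersection number with $\alpha_j$. Whenever the horocycle through $N$ comes back close to $N$, the monodromy is a product of Dehn twists. It follows that $V$ is preserved by the operator
$$v\longmapsto \sum_j \frac{h_j}{c_j}\,v(\alpha_j)\,I_j .$$
Using this at the nearby surfaces $N+sw$, where $w\in V$, we find that
\begin{equation}\label{E:curve}
F(s)=\sum_j \frac{c_j}{c_j+s\,w(\alpha_j)}\,h_jI_j
\end{equation}
lies in $V$ for small $s$. As $F$ is rational, $F(\infty)$ lies in $V$ too, and this vector shears exactly the cylinders with $w(\alpha_j)=0$. Finally, the horocycle through $M$ passes arbitrarily close to some such $N$, and we let $w$ be the imaginary part of the periods of a nearby point on it.

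\heading{Earlier proofs.} We know of two.
\begin{itemize}
\item Wright \cite{W} describes the horocycle orbit closure of a periodic surface by the rational relations among its moduli. He shows that a minimal relation which survives all real deformations involves only cylinders that stay parallel in the orbit closure. He then chooses a real deformation making the moduli of one class of such cylinders rationally independent of the others. Zhang \cite{Z} follows the same route for disconnected surfaces.
\item Benirschke, Dozier and Grushevsky \cite{BDG} study the equations of a linear subvariety near the boundary of the multi-scale compactification. Their argument avoids horocycle dynamics, and covers meromorphic strata, which ours does not. To apply it to orbit closures one needs Filip's algebraicity theorem \cite{F}.
\end{itemize}

Our proof is closest to Wright's. It quotes the same two results (Theorems \ref{T:EMM} and \ref{T:SW}), and we take from him the passage to a periodic surface and the use of real deformations, along which moduli are reciprocals of linear functions. The simplification is in the main part of the argument, Sections 3 and 4 of \cite{W}, which we replace by Lemmas \ref{L:twist} and \ref{L:real}. None of the three steps listed above is needed, nor is the equivalence relation on cylinders. We also allow the orbit closure to cross itself.

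The use of Dehn twists on periodic surfaces goes back to Thurston and to Veech \cite{V}. Lemma \ref{L:twist} is an elementary relative of Benirschke's result that, along a one-parameter degeneration in a linear subvariety, the logarithm of the monodromy preserves the defining subspace \cite[Section 7]{B}. Here Dirichlet's approximation theorem takes the place of the degeneration.

\heading{Organization.} Section \ref{S:periods} fixes notation and reduces Theorem \ref{T:main} to a statement about one tangent vector. Sections \ref{S:twists} and \ref{S:real} prove the two main lemmas, and Section \ref{S:proof} deduces the theorem.

\section{Period coordinates}\label{S:periods}

Let $\cH$ be a stratum of translation surfaces marked, up to isotopy rel $\Sigma$, by a fixed topological pair $(S,\Sigma)$. Here $\Sigma$ corresponds to the singularities, or to one marked point in genus one. The period map
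$$\Phi:\cH\to H^1(S,\Sigma;\bC),\qquad \Phi(X,\omega)=[\omega],$$
is a local homeomorphism. It is equivariant for the commuting actions of $GL^+(2,\bR)$ and of the mapping class group of $(S,\Sigma)$.

Throughout, $\cM\subset\cH$ is the full preimage of a $GL^+(2,\bR)$--orbit closure in the unmarked stratum. It is closed, and invariant under both groups.

\begin{thm}[Eskin--Mirzakhani--Mohammadi, Thm.~2.1 and Def.~1.1 in \cite{EMM}]\label{T:EMM}
Each $M\in\cM$ has a neighborhood in which $\cM$ coincides with a finite union of sets $\Phi^{-1}(V\otimes\bC)$, where each $V$ is a linear subspace of $H^1(S,\Sigma;\bR)$.
\end{thm}

After shrinking the neighborhood, we may assume that each $V\otimes\bC$ contains $\Phi(M)$ and that no $V$ contains another. The subspaces are then determined by $M$, because finitely many proper subspaces cannot cover a nonempty open subset of a vector space. We call them the \emph{branches} at $M$, and write $\cB(M)$ for the set of branches. Unless $\cM$ crosses itself at $M$, the only branch is the real tangent space. Since $u_t$ preserves every $V\otimes\bC$, uniqueness gives the following.
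\begin{enumerate}
\item[(B1)] If $M'\in\cM$ is close enough to $M$, then $\cB(M')$ consists of those $V\in\cB(M)$ for which $\Phi(M')\in V\otimes\bC$.
\item[(B2)] $\cB(fu_tM)=f\cB(M)$ for every mapping class $f$ and every $t\in\bR$.
\end{enumerate}

Cylinders are open and maximal. A horizontal cylinder $C_j$ has height $h_j$, circumference $c_j$, modulus $m_j=h_j/c_j$, and a core curve $\alpha_j$ oriented to the right. The class $I_j\in H^1(S,\Sigma;\bZ)$ counts crossings of $\alpha_j$, upward crossings being positive. For a set $\cC$ of horizontal cylinders on $M$, put
$$\eta_\cC=\sum_{C_j\in\cC}h_jI_j.$$
When $\cC$ contains all the horizontal cylinders we write $\eta(M)$ for this class. Note that $\eta(fu_tM)=f\eta(M)$.

\begin{lem}\label{L:global}
If $\eta_\cC$ lies in a branch $V$ at $M\in\cM$, then $M_{s,t}=a_s^\cC(u_t^\cC(M))$ lies in $\cM$ for all $s,t\in\bR$.
\end{lem}

\begin{proof}
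The deformation adds $(t+i(e^s-1))\,dy$ to $\omega$ on the cylinders of $\cC$, so
$$\Phi(M_{s,t})=\Phi(M)+(t+i(e^s-1))\,\eta_\cC\in V\otimes\bC.$$
Consider the set of $(s,t)$ such that $M_{s,t}\in\cM$ and $V\in\cB(M_{s,t})$. It contains the origin. It is open by Theorem \ref{T:EMM} and (B1), and it is closed by (B1) and the closedness of $\cM$. Hence it is $\bR^2$.
\end{proof}

\section{Dehn twists}\label{S:twists}

From now on $N\in\cM$ denotes a \emph{horizontally periodic} surface, that is, one covered by the closures of its horizontal cylinders $C_1,\ldots,C_n$. The symbols $h_j,c_j,m_j,\alpha_j,I_j$ refer to these cylinders, and $m=(m_1,\ldots,m_n)$. For $\theta\in\bR^n$, define an operator on $H^1(S,\Sigma;\bR)$ by
$$L_\theta(v)=\sum_{j=1}^n\theta_j\,v(\alpha_j)\,I_j.$$

\begin{lem}\label{L:twist}
Every branch $V$ at $N$ satisfies $L_m(V)\subset V$.
\end{lem}

\begin{proof}
Let $N_\theta\in\cH$ be obtained by shearing each $C_j$ through $\theta_j$ full turns, that is, by $u_{\theta_j/m_j}$. Then $N_\theta$ is continuous in $\theta$, and $u_tN=N_{tm}$. For $k\in\bZ^n$ we have $N_{\theta+k}=D_kN_\theta$, where the mapping class $D_k$ performs $k_j$ Dehn twists about each $\alpha_j$. It acts on cohomology as $\Id+L_k$.

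Given $\varepsilon>0$, Dirichlet's theorem provides $t\geq1$ and $k\in\bZ^n$ with $\|tm-k\|<\varepsilon$. If $\varepsilon$ is small, then
$$D_k^{-1}u_tN=N_{tm-k}$$
is a point of $\cM$ close to $N$, so $D_k^{-1}\cB(N)\subset\cB(N)$ by (B1) and (B2). Thus $D_k$ permutes the finite set $\cB(N)$, and $D_k^q=D_{qk}$ preserves $V$ for some $q\geq1$. This power acts as $\Id+qL_k$, so $L_{k/t}$ preserves $V$. Now let $\varepsilon\to0$, so that $k/t\to m$.
\end{proof}

\section{Real deformations}\label{S:real}

Cut each $C_j$ into triangles along saddle connections crossing it. Each triangle has its base on one boundary of $C_j$ and its apex on the other. A surface $N'$ near $N$ is glued from triangles in the same pattern, the edge $e$ being given the vector $\Phi(N')(e)$.

\begin{lem}\label{L:real}
If $V$ is a branch at $N$ and $w\in V$, then
$$\sum_{j\,:\,w(\alpha_j)=0}h_jI_j\in V.$$
\end{lem}

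\begin{proof}
For small real $s$, let $N(s)$ be the surface near $N$ with periods $\Phi(N)+sw$. It lies in $\cM$ and has $V$ as a branch. Its triangles still have horizontal bases and the same heights. So $N(s)$ is horizontally periodic, with core curves $\alpha_j$, heights $h_j$ and circumferences $c_j+s\,w(\alpha_j)$.

The vector $v=\Re\Phi(N)$ lies in $V$ and has $v(\alpha_j)=c_j$. Lemma \ref{L:twist}, applied at $N(s)$ to this vector, gives
$$F(s)=\sum_{j=1}^n\frac{c_j}{c_j+s\,w(\alpha_j)}\,h_jI_j\in V.$$
If a linear functional $\ell$ vanishes on $V$, then the rational function $\ell(F(s))$ vanishes on an interval, hence identically. Therefore $V$ contains $\lim_{s\to\infty}F(s)$, which is the required sum.
\end{proof}

\section{Proof of the Cylinder Deformation Theorem}\label{S:proof}

The periodic surface is supplied by

\begin{thm}[Smillie--Weiss, Cor.~6 in \cite{SW}]\label{T:SW}
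For any translation surface $M$, some surface in the closure of $\{u_tM:t\in\bR\}$ in the unmarked stratum is horizontally periodic.
\end{thm}

We must compare the cylinders of $M$ with those of the limit. The following standard fact is also used in \cite{W}, and we include a proof.

\begin{lem}\label{L:limit}
Suppose that $M_\nu=f_\nu u_{t_\nu}M$ converges to $N$ in $\cH$, where the $f_\nu$ are mapping classes. For large $\nu$, the horizontal cylinders of $M_\nu$ have as core curves exactly those $\alpha_j$ with $\Im\Phi(M_\nu)(\alpha_j)=0$, and their heights are the corresponding $h_j$.
\end{lem}

\begin{proof}
On $M_\nu$, the triangles of $C_j$ unroll to a strip between two periodic, nearly horizontal polygonal lines. The straight lines through the innermost vertices, parallel to the period of $\alpha_j$, bound a cylinder $C_j^\nu$ with core curve $\alpha_j$. Its height $h_j^\nu$, its circumference, and its angle $\phi_j^\nu$ with the horizontal tend to $h_j$, $c_j$ and $0$. The $C_j^\nu$ are disjoint, so the area of their complement tends to zero.

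The horizontal cylinders of $M_\nu$ have the same finitely many heights and circumferences as those of $M$. So for large $\nu$, any such cylinder $C$ meets some $C_j^\nu$, by area. If $\phi_j^\nu\neq0$, a closed leaf of $C$ crosses $C_j^\nu$ and has length at least $h_j^\nu/|\sin\phi_j^\nu|$, which is impossible for large $\nu$. Hence $\phi_j^\nu=0$ and $C=C_j^\nu$. The height $h_j^\nu$ then belongs to a fixed finite set, so it equals $h_j$ once $\nu$ is large. Finally, $C_j^\nu$ is horizontal exactly when the period of $\alpha_j$ is real.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
Mark $M$, and let $\cM$ be the preimage of its $GL^+(2,\bR)$--orbit closure. By Theorem \ref{T:SW}, there are a horizontally periodic $N\in\cM$ and a sequence $f_\nu u_{t_\nu}M\to N$. Let $M'=fu_tM$ be a late term of this sequence, let $V$ be a branch at $M'$, and set $w=\Im\Phi(M')\in V$. By (B1), $V$ is a branch at $N$. Lemmas \ref{L:limit} and \ref{L:real} give
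$$f\eta(M)=\eta(M')=\sum_{j\,:\,w(\alpha_j)=0}h_jI_j\in V.$$
So $\eta(M)$ lies in $f^{-1}V$, which is a branch at $M$ by (B2). Lemma \ref{L:global} finishes the proof.
\end{proof}

\begin{rem}
Another choice of $w$ gives the version for a single class of $\cM$--parallel cylinders \cite[Thm.~5.1]{W}. With $M'$ and $V$ as above, let $\alpha$ be a horizontal core curve on $M'$. Let $J$ be the set of $j$ for which $\alpha_j$ and $\alpha$ are proportional as functionals on $V$. Since $\Im\Phi(M')\in V\cap\ker\alpha$, Lemma \ref{L:limit} shows that $J$ indexes a set $\cC$ of horizontal cylinders on $M'$, namely the $\cM$--parallel class of $\alpha$ along $V$. Choose $w\in V\cap\ker\alpha$ with $w(\alpha_j)\neq0$ for all $j\notin J$. Lemma \ref{L:real} gives $\eta_\cC\in V$, and we conclude as before.
\end{rem}

\end{document}
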